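\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{fct}[thm]{Fact}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\bn}{\mathbf{n}}

\begin{document}

\title{Exceptional parameters of algebraic differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\pagestyle{plain}

\begin{abstract}
We determine which subsets of $\CC^m$ occur as the set of parameters for which a system of algebraic differential equations over $\QQ(t)$ has an algebraic solution. They are exactly the recursively enumerable unions of $\QQ$-constructible sets, and each of them comes from a triangular system of Riccati equations whose order depends only on $m$. In particular, there is such a system with no algebraic solution when its parameters are algebraically independent over $\QQ$, and with a rational solution for all other values. So, in contrast with the case of a single Riccati equation, the transcendence of all solutions may be lost at every algebraic specialization. We obtain the same classification for the parameters at which two distinct solutions are algebraically dependent over $\CC(t)$.
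\end{abstract}
\maketitle

\section{Introduction}

A differential equation depending on complex parameters $\alpha=(\alpha_1,\ldots,\alpha_m)$ is called generic if $\alpha_1,\ldots,\alpha_m$ are algebraically independent over $\QQ$. By work of Nishioka \cite{Nish2}, Nagloo and Pillay \cite{NagPil} and Nagloo \cite{Nagloo}, distinct solutions of a generic Painlev\'e equation are algebraically independent over $\CC(t)$, together with their first derivatives. For these families genericity can be far more than is needed. For example,
\[P_{II}(\alpha):\qquad y''=2y^3+ty+\alpha\]
has an algebraic solution only when $\alpha\in\ZZ$ \cite{Murata}, and Eagles and Nagloo \cite{EagNag} have recently classified the relations among its generic solutions for every $\alpha$ (see \cite{FreNag} for results on the other families). One would like to know how far genericity can be relaxed for an arbitrary family
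\begin{equation}\label{system}
y_i'=f_i(t,y_1,\ldots,y_n,\alpha),\qquad f_i\in\ZZ[t,y,\alpha],\qquad i=1,\ldots,n.
\end{equation}
The basic case is that of the \emph{exceptional set} of the family, by which we mean the set of $\alpha\in\CC^m$ for which some solution $(y_1,\ldots,y_n)$ is algebraic over $\CC(t)$.

For integrals of algebraic functions and for linear equations, questions of this kind are discussed by Zannier \cite{Zannier}, and the special parameters turn out to be sparse. Masser and Zannier \cite{MasZan} treat integration in elementary terms. Hrushovski \cite{Hrushovski} and Feng and Wibmer \cite{FenWib} prove a form of Hilbert's irreducibility theorem: the Galois group of a linear equation is preserved at a Zariski dense set of algebraic parameters. It follows that a Riccati equation which has no algebraic solution for generic $\alpha$ also has none for many algebraic $\alpha$. For a general family, quantifier elimination gives information in the opposite direction, and this is the principle behind the specialization argument of \cite{Nagloo}. Namely, if $\alpha$ is exceptional, then so is every point of some $\QQ$-constructible set containing $\alpha$.

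We show here that, apart from a computability condition, this is the only constraint on exceptional sets. Call $S\subseteq\CC^m$ \emph{enumerable} if it is the union of a recursively enumerable family of sets of the form
\begin{equation}\label{basic}
\{x\in\CC^m:\ p_1(x)=\cdots=p_r(x)=0,\ p_0(x)\neq0\},\qquad p_i\in\ZZ[x_1,\ldots,x_m].
\end{equation}
Our main result (Theorem \ref{main}) is that \emph{the exceptional sets of the systems \eqref{system} are exactly the enumerable sets}. One can even take the system to be a tower of Riccati equations, solvable by quadratures, whose order depends only on $m$. Thus the algebraic numbers, the algebraic integers and the singular moduli each form the exceptional set of a one-parameter family. For every $m$ there is a family all of whose solutions are transcendental \emph{if and only if} its parameters are generic (Theorem \ref{generic}).

We also prove that the enumerable sets are exactly the sets of parameters at which pairwise algebraic independence fails in a finite dimensional definable family (Theorem \ref{indep}). This concerns two solutions without their derivatives, as in the first of Nagloo's results on Riccati equations \cite[Section 2]{Nagloo}. Our families are not strongly minimal, and we do not know whether strong minimality can be lost at every algebraic specialization.

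The set $\QQ^{alg}\subset\CC$ already shows how the proof works. It is standard in undecidability results to use the equation $tz'=az$ to force a constant $a$ to be an integer (see \cite{DenLip}). However, an algebraic condition on $\alpha$ and a fixed number of integers defines either a cofinite set or a set of numbers of bounded degree. To say that $\alpha$ is algebraic, we must evaluate an \emph{arbitrary} integer polynomial at $\alpha$. In the closest earlier work we know, Demeyer \cite{Demeyer} gives a Diophantine definition of $\ZZ[t]$ in certain polynomial rings $R[t]$. That approach is not available in finite order, since the elements of $\ZZ[t]$ satisfy no common nontrivial algebraic differential equation.

We use two steps instead: (i) every integer polynomial in $\alpha$ is, up to a simple correction, one coefficient of a product of four geometric sums in $t$; and (ii) such a coefficient is a residue, so its value is detected by the existence of an algebraic primitive. Step (i) rests on a lemma about rotations of the circle. Its proof adapts a familiar device from the ergodic theory of step cocycles, that of summing over a full period of a rational approximation (see for instance \cite{ConPie}). The expressive power of short products of geometric series has been studied, in complexity theory, by Nguyen and Pak \cite{NguPak}.

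Section 2 carries out these two steps for any number of parameters. In Section 3 we deduce the main results, first for algebraic solutions and then, with the help of the first Painlev\'e equation, for algebraic independence.

\section{An evaluation result for towers of Riccati equations}

We work in a saturated differentially closed field $\UU$ of characteristic zero with field of constants $\CC$, and refer to \cite{Marker} for background. Fix $t\in\UU$ with $t'=1$, and write $K=\CC(t)$ and $\NN=\{1,2,3,\ldots\}$. A solution of a system is \emph{rational} if all its coordinates lie in $K$, and \emph{algebraic} if they all lie in $K^{alg}$.

A \emph{Riccati tower} of order $n$ with parameters $\alpha=(\alpha_1,\ldots,\alpha_m)$ is a system
\[y_i'=a_iy_i^2+b_iy_i+c_i,\qquad a_i,b_i,c_i\in\ZZ[\alpha,t,y_1,\ldots,y_{i-1}],\qquad i=1,\ldots,n,\]
where $a_i=0$ is allowed. We say that $S\subseteq\CC^m$ is \emph{realizable} if some Riccati tower has a rational solution for every $\alpha\in S$ and no algebraic solution for any $\alpha\notin S$. In the towers we construct, each equation is linear in $y_i$ or has the form $y_i'=a_iy_i^2$, so they are solvable by quadratures. We start with two simple observations.

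\begin{fct}\label{closure}
The realizable sets are closed under finite intersections, preimages under polynomial maps with integer coefficients, and coordinate projections.
\end{fct}

Indeed, for an intersection one writes the towers one after the other, in disjoint sets of unknowns. For a preimage one substitutes for the parameters. To project away a parameter $\beta$, one makes it the first unknown, with the equation $\beta'=0$.

\begin{fct}\label{residue}
If $f\in K$ has a primitive in $K^{alg}$, then all residues of $f\,dt$ vanish. If its residues at all points of $\CC$ vanish, then $f$ has a primitive in $K$.
\end{fct}

The first part holds because an exact form on a compact Riemann surface has no residues, and pulling back multiplies a residue by the ramification index. The second follows from partial fractions.

We now define the polynomials to be evaluated. Fix $m\in\NN$, let $x=(x_1,\ldots,x_m)$, and put $g_k(u)=1+u+\cdots+u^{k-1}$. For $d\in\NN$ let
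\[G_d(x,u)=\prod_{i=1}^m g_d\big(x_iu^{d^{i-1}}\big)=\sum_{j=0}^{d^m-1}x^{[j]}u^j.\]
Here $x^{[j]}=x_1^{j_1}\cdots x_m^{j_m}$, where $j=j_1+j_2d+\cdots+j_md^{m-1}$ is the expansion of $j$ in base $d$. For $\bn=(a,b,c,d,k,l,s)\in\NN^7$ let
\begin{align*}
F_{\bn}(x,t)&=g_k(t^a)\,g_b(t)\,G_d(x,t^b)\,g_l\big(t^{bd^m}\big),\\
\Phi_{\bn}(x)&=\big(\text{coefficient of $t^c$ in $F_{\bn}(x,t)$}\big)-s\,G_d(x,1).
\end{align*}
So $\Phi_{\bn}\in\ZZ[x]$, and it can be computed from $\bn$.

\begin{prop}\label{eval}
\emph{(1)} Every polynomial in $\ZZ[x]$ equals $\Phi_{\bn}$ for some $\bn\in\NN^7$.

\emph{(2)} The following subset of $\CC^{m+8}$ is realizable:
\[E=\{(x,\bn,\gamma)\in\CC^m\times\NN^7\times\CC:\ \gamma=\Phi_{\bn}(x)\}.\]
\end{prop}

We need three lemmas. The first gives part (1), and the other two give part (2).

\begin{lem}\label{rotation}
Let $N\in\NN$, and for $0\leq j<N$ let $I_j=[\frac jN,\frac{j+1}N)+\ZZ$. Given any integers $e_0,\ldots,e_{N-1}$, there are $\rho,\theta\in\QQ$ and $k,s\in\NN$ such that
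\begin{equation}\label{count}
\#\{i:\ 0\leq i<k,\ \rho+i\theta\in I_j\}=s+e_j\qquad\text{for all }j.
\end{equation}
\end{lem}

\begin{proof}
Say that $e\in\ZZ^N$ is \emph{attained} if \eqref{count} holds for some $\rho,\theta\in\QQ$ and integers $k,s\geq0$, with none of the $k$ terms $\rho+i\theta$ in $\frac1N\ZZ$. The zero vector is attained, with $k=s=0$.

\smallskip
\noindent{\bf Claim:} If $e$ is attained and $0\leq h<N$, then so is the vector obtained by adding $1$ to $e_h$.

\noindent{\em Proof:} Let $\rho,\theta,k,s$ attain $e$. Each of the $k$ terms is an interior point of some $I_j$. Hence there is $\varepsilon>0$ such that every term stays in the interior of the same $I_j$ when $\rho$ and $\theta$ are moved by less than $\varepsilon$. Let $q$ be a power of $N+1$ with $(N+1)/q<\varepsilon$, and write $q=MN+1$. Choose an integer $p\equiv1\pmod{N+1}$ with $|p/q-\theta|<\varepsilon$, and note that $p$ is prime to $q$. Choose also $\tilde\rho\in\QQ$ with
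\[|\tilde\rho-\rho|<\varepsilon\qquad\text{and}\qquad q\tilde\rho\in\Lambda:=\frac{2h+1}{2N}+\ZZ.\]

Consider the terms $\tilde\rho+ip/q$ for $0\leq i<k+q$. Of the first $k$, exactly $s+e_j$ lie in $I_j$. The last $q$ run exactly once through the classes of $\tilde\rho+\frac1q\ZZ$ modulo $\ZZ$. None of them is in $\frac1N\ZZ$, since $\Lambda$ does not meet $\frac1N\ZZ$. Multiplying by $q$, we see that the number of them in $I_j$ is the number of points of $\Lambda$ in
\[\Big[\tfrac{jq}N,\tfrac{(j+1)q}N\Big)=\Big[jM+\tfrac jN,\,(j+1)M+\tfrac jN\Big)\ \cup\ \Big((j+1)M+\big[\tfrac jN,\tfrac{j+1}N\big)\Big).\]
The first interval on the right has length $M$, so it contains $M$ points of $\Lambda$. The second contains one point if $j=h$ and none otherwise. Thus $\tilde\rho$, $p/q$, $k+q$ and $s+M$ attain the new vector, and the claim is proved.

\smallskip
By induction, every vector with nonnegative entries is attained. Given an arbitrary $e$, choose $B\in\NN$ with $e_j+B\geq1$ for all $j$. Then $(e_j+B)_j$ is attained, necessarily with $k\geq1$, and replacing $s$ by $s+B$ gives \eqref{count}.
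\end{proof}

It will be convenient to allow denominators and algebraic constraints. By a \emph{triangular system} we mean a system
\[y_i'=\frac{b_iy_i+c_i}{q_i},\qquad q_i\neq0\qquad(i=1,\ldots,n),\]
with $n\geq0$ and $b_i,c_i,q_i\in\ZZ[\alpha,t,y_1,\ldots,y_{i-1}]$, together with finitely many constraints $h=0$, where $h\in\ZZ[\alpha,t,y_1,\ldots,y_n]$.

\begin{lem}\label{clear}
Suppose that a triangular system has a rational solution for every $\alpha\in S$ and no algebraic solution for any $\alpha\notin S$. Then $S$ is realizable. In particular, the zero set of a polynomial with integer coefficients is realizable.
\end{lem}

\begin{proof}
Insert a new unknown $u_i$ just before each $y_i$. Define a derivation $D$ of the ring $\ZZ[\alpha,t,u_1,y_1,\ldots,u_n,y_n]$ recursively by
\[D\alpha_j=0,\qquad Dt=1,\qquad Du_i=-u_i^2\,Dq_i,\qquad Dy_i=u_i(b_iy_i+c_i).\]
The polynomial $Dq_i$ involves only unknowns of index less than $i$. So the equations $u_i'=Du_i$, $y_i'=Dy_i$ form a Riccati tower, and along any of its solutions the derivative of a polynomial $f$ is $Df$. If we impose the old constraints and the new ones $u_iq_i-1=0$, then its solutions are exactly those of the given system, extended by $u_i=1/q_i$.

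Now replace each constraint $h=0$, old or new, by two equations placed at the end of the tower. These are
\begin{equation}\label{gadget}
v_f'=(Df)(fv_f+1)\qquad\text{for }f=h\text{ and }f=th,
\end{equation}
in new unknowns $v_f$. A rational solution satisfying the constraints extends to a rational solution of \eqref{gadget} by $v_f=0$.

Conversely, take an algebraic solution of the whole tower, and suppose that the value of $f$ along it is not constant. Then $K^{alg}=\CC(f)^{alg}$, and $v_f$ is an algebraic function of $f$ satisfying $dv/df=fv+1$. Every solution of this linear equation is entire, so an algebraic one is a polynomial. Comparing degrees shows that there is no polynomial solution. Hence $h$ and $th$ are both constant, which forces $h=0$. So we get an algebraic solution of the given system.

For the last assertion take $n=0$ and a single constraint.
\end{proof}

\begin{lem}\label{monomial}
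Let $e\in\CC$, and consider the triangular system
\[\mathcal M(e):\qquad z'=\frac{ez}{t},\qquad w'=\frac{z-t}{t(t-1)}.\]
If $(z,w)$ is an algebraic solution, then $e\in\NN$ and $z=t^e$. Conversely, if $e\in\NN$ then there is a rational solution with $z=t^e$.
\end{lem}

\begin{proof}
Let $(z,w)$ be an algebraic solution, and let $R$ be the compact Riemann surface of a finite Galois extension of $K$ containing $z$ and $w$. Let $P\in R$ lie over $t=1$, with ramification index $r$. The function $z$ has no pole at $P$, because either $z=0$ or $dz/z=e\,dt/t$ is holomorphic at $P$. The residue of $dw$ at $P$ is therefore $r(z(P)-1)$. It must vanish, so $z(P)=1$ for every $P$ over $t=1$.

A conjugate of $z$ over $K$ satisfies the same linear equation as $z$, so it is a constant multiple of $z$. It also takes the value $1$ at the points over $t=1$, so it equals $z$. Thus $z\in K$. It follows that $e=\mathrm{ord}_0\,z$ is an integer and that $z=t^e$. If $e\leq0$, then
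\[w'=\frac{t^{e-1}-1}{t-1}=-(t^{e-1}+\cdots+t^{-1})\]
has residue $-1$ at $0$, contradicting Fact \ref{residue}. So $e\in\NN$.

Conversely, if $e\in\NN$ and $z=t^e$, then the right side of the equation for $w$ is a polynomial.
\end{proof}

\begin{proof}[Proof of Proposition \ref{eval}]
(1) Let $P\in\ZZ[x]$. Choose $d\in\NN$ larger than its degree in each variable, put $N=d^m$, and write $P=\sum_{j<N}e_jx^{[j]}$. Let $\rho,\theta,k,s$ be given by Lemma \ref{rotation}. Adding integers to $\rho$ and $\theta$, we may assume that both are positive. So we can write
\[\rho=\frac{c_0}{bN},\qquad\theta=\frac a{bN},\qquad\text{with }a,b,c_0\in\NN.\]
Put $c=c_0+(k-1)a$, choose $l\in\NN$ with $bNl>c$, and let $\bn=(a,b,c,d,k,l,s)$.

Each integer $\nu$ with $0\leq\nu<bNl$ is uniquely of the form $r+bj+bNh$, with $0\leq r<b$, $0\leq j<N$ and $0\leq h<l$. The digit $j=j(\nu)$ is determined by the condition $\nu/(bN)\in I_j$. Hence
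\[g_b(t)\,G_d(x,t^b)\,g_l(t^{bN})=\sum_{\nu=0}^{bNl-1}x^{[j(\nu)]}t^\nu.\]
The numbers $c,c-a,\ldots,c-(k-1)a$ are the $c_0+ia$ with $0\leq i<k$, and they all lie in the range of this sum. So by \eqref{count}, the coefficient of $t^c$ in $F_{\bn}$ is
\[\sum_{i=0}^{k-1}x^{[j(c_0+ia)]}=\sum_{j<N}(s+e_j)x^{[j]}=s\,G_d(x,1)+P.\]
Thus $\Phi_{\bn}=P$.

(2) We write a triangular system in the complex parameters $x$, $\bn=(a,b,c,d,k,l,s)$, $\gamma$ and the auxiliary parameters $\eta_1,\ldots,\eta_m,\delta$. It begins with one copy of $\mathcal M(e)$ for each $e$ in the list
\[a,\ b,\ c,\ d,\ k,\ l,\ s,\quad ak,\quad bd,\ bd^2,\ \ldots,\ bd^m,\quad bd^ml.\]
Denote the first unknown of that copy by $z_e$, and abbreviate
\[G=\prod_{i=1}^m\frac{1-\eta_i\,z_{bd^i}}{1-x_i\,z_{bd^{i-1}}},\qquad
F=\frac{1-z_{ak}}{1-z_a}\cdot\frac{1-z_b}{1-t}\cdot G\cdot\frac{1-z_{bd^ml}}{1-z_{bd^m}}.\]
The remaining equations, in new unknowns $w_1,\ldots,w_{m+2}$, are
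\begin{align}
w_i'&=\frac{z_d-\eta_i}{t-x_i}\qquad(i=1,\ldots,m),\label{eq1}\\
w_{m+1}'&=\frac{G-\delta}{t-1},\label{eq2}\\
w_{m+2}'&=\frac{F}{t\,z_c}-\frac{\gamma+s\delta}{t}.\label{eq3}
\end{align}

Suppose that the system has an algebraic solution. By Lemma \ref{monomial}, $\bn\in\NN^7$ and $z_e=t^e$ for every $e$ in the list. We apply Fact \ref{residue} three times. The residue of \eqref{eq1} at $t=x_i$ gives $\eta_i=x_i^d$. Therefore $G=G_d(x,t^b)$ and $F=F_{\bn}(x,t)$, and both are polynomials in $t$. The residue of \eqref{eq2} at $t=1$ gives $\delta=G_d(x,1)$. The residue of \eqref{eq3} at $t=0$ shows that $\gamma+s\delta$ is the coefficient of $t^c$ in $F_{\bn}$. Altogether,
\begin{equation}\label{conditions}
\bn\in\NN^7,\qquad\eta_i=x_i^d,\qquad\delta=G_d(x,1),\qquad\gamma=\Phi_{\bn}(x).
\end{equation}

Conversely, assume \eqref{conditions}, and take rational solutions of the systems $\mathcal M(e)$ with $z_e=t^e$. All the denominators above are then nonzero elements of $K$. The right side of each of \eqref{eq1}--\eqref{eq3} has at most one pole in $\CC$, and the residue there is zero. So the system has a rational solution.

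By Lemma \ref{clear}, the set defined by \eqref{conditions} is realizable. By Fact \ref{closure}, so is its projection $E$.
\end{proof}

\section{Exceptional sets for transcendence and algebraic independence}

By a \emph{definable family} we mean a family of sets $X_\alpha=\{y\in\UU^n:\ \UU\models\phi(y,\alpha,t)\}$, for $\alpha\in\CC^m$, where $\phi$ is a formula without parameters in the language of differential rings. Its exceptional set consists of the $\alpha$ for which $X_\alpha$ has a point with coordinates in $K^{alg}$. The family is \emph{finite dimensional} if $tr.deg_KK\langle y\rangle$ is bounded for $y\in\bigcup_\alpha X_\alpha$. The solution sets of a system \eqref{system} form such a family.

\subsection{Algebraic solutions.}

Proposition \ref{eval} immediately gives a family for which genericity cannot be relaxed at all. The construction is entirely explicit.

\begin{thm}\label{generic}
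For every $m\in\NN$ there is a Riccati tower with parameters $\alpha_1,\ldots,\alpha_m$ which has no algebraic solution if the $\alpha_i$ are algebraically independent over $\QQ$, and has a rational solution otherwise.
\end{thm}

\begin{proof}
By Proposition \ref{eval}(1), the $\alpha_i$ are algebraically dependent if and only if some $\Phi_{\bn}$ vanishes at $\alpha$ without vanishing identically. That is, there exist $\bn\in\CC^7$, $\beta\in\CC^m$ and $\gamma,\delta\in\CC$ with
\[(\alpha,\bn,0)\in E,\qquad(\beta,\bn,\gamma)\in E,\qquad\gamma\delta=1.\]
The set of such $\alpha$ is realizable by Proposition \ref{eval}(2), Lemma \ref{clear} and Fact \ref{closure}.
\end{proof}

For the full classification we use the theorem of Davis, Putnam, Robinson and Matiyasevich, and a standard consequence of quantifier elimination.

\begin{fct}[\cite{Davis}]\label{DPRM}
Let $W\subseteq\NN^r$ be recursively enumerable. Then there are $r'\in\NN$ and a polynomial $H$ with integer coefficients such that $W=\{u\in\NN^r:\ H(u,v)=0\text{ for some }v\in\NN^{r'}\}$.
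\end{fct}

\begin{fct}\label{QE}
For every formula $\psi(\alpha,t)$ without parameters, the set $\{\alpha\in\CC^m:\ \UU\models\psi(\alpha,t)\}$ is a finite union of sets \eqref{basic}, and these can be computed from $\psi$.
\end{fct}

To see this, recall that $DCF_0$ is recursively axiomatized and eliminates quantifiers \cite{Marker}, so it does so effectively. Since $\alpha'=0$ and $t'=1$, an atomic formula reduces to an equation $f(\alpha,t)=0$ with $f\in\ZZ[\alpha,t]$. As $t$ is transcendental over $\CC$, this says that the coefficient of each power of $t$ vanishes at $\alpha$.

\begin{thm}\label{main}
For a set $S\subseteq\CC^m$ the following are equivalent.
\begin{enumerate}
\item $S$ is enumerable.
\item Some Riccati tower has a rational solution for every $\alpha\in S$ and no algebraic solution for any $\alpha\notin S$.
\item $S$ is the exceptional set of a system \eqref{system}.
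\item $S$ is the exceptional set of a definable family.
\end{enumerate}
Moreover, for each $m$ there is a single Riccati tower with parameters $(\alpha,e)$ such that, for every enumerable $S\subseteq\CC^m$, a tower as in \emph{(2)} is obtained by giving $e$ a suitable value in $\NN$.
\end{thm}

\begin{proof}
The implications (2)$\Rightarrow$(3)$\Rightarrow$(4) are clear.

Assume that $S$ is the exceptional set of the definable family $X_\alpha\subseteq\UU^n$. For $B\in\NN$, let $S_B$ be the set of $\alpha$ for which there are $y\in X_\alpha$ and nonzero $f_1,\ldots,f_n\in\CC[T,Y]$ of degree at most $B$ with $f_i(t,y_i)=0$ for all $i$. Quantifying over the coefficients of the $f_i$, which are constants, we get a formula defining $S_B$ that can be computed from $B$. Since $S=\bigcup_BS_B$, Fact \ref{QE} shows that $S$ is enumerable. So (4)$\Rightarrow$(1).

Now let $S$ be the union of a recursively enumerable family $\mathcal F$ of sets \eqref{basic}. We first recall Kronecker's observation that $V=\{p_1=\cdots=p_r=0\}$ is the zero set of $m+1$ integer linear combinations of $p_1,\ldots,p_r$. One chooses them in turn, so that each is not identically zero on any component, not contained in $V$, of the zero set of the previous ones. After $j$ choices those components have dimension at most $m-j$, and after $m+1$ choices there are none. By Proposition \ref{eval}(1), each member of $\mathcal F$ therefore has the form
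\[C(\bn_0,\ldots,\bn_{m+1})=\{x\in\CC^m:\ \Phi_{\bn_1}(x)=\cdots=\Phi_{\bn_{m+1}}(x)=0,\ \Phi_{\bn_0}(x)\neq0\}.\]
Let $W\subseteq\NN^{7(m+2)}$ be the set of all tuples $(\bn_0,\ldots,\bn_{m+1})$ for which this set is a member of $\mathcal F$. The polynomials $\Phi_{\bn}$ are computable and equality of $\QQ$-constructible sets is decidable, so $W$ is recursively enumerable.

The set $\NN$ is realizable by Lemmas \ref{clear} and \ref{monomial}, and zero sets of integer polynomials are realizable by Lemma \ref{clear}. So Facts \ref{closure} and \ref{DPRM} show that $W$ is realizable. Finally, $\alpha\in S$ if and only if there are $(\bn_0,\ldots,\bn_{m+1})\in W$ and $\gamma,\delta\in\CC$ with
\[(\alpha,\bn_i,0)\in E\quad(1\leq i\leq m+1),\qquad(\alpha,\bn_0,\gamma)\in E,\qquad\gamma\delta=1.\]
By Proposition \ref{eval}(2) and Fact \ref{closure}, $S$ is realizable. So (1)$\Rightarrow$(2).

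For the last assertion, take a recursively enumerable set $W^*\subseteq\NN\times\NN^{7(m+2)}$ whose fibres $W^*_e$ run through all the recursively enumerable subsets of $\NN^{7(m+2)}$. Then repeat the previous paragraph with the condition $(e,\bn_0,\ldots,\bn_{m+1})\in W^*$, keeping $e$ as a parameter.
\end{proof}

\subsection{Algebraic independence.}

Let $X_I\subset\UU$ be the set of solutions of the first Painlev\'e equation $v''=6v^2+t$. We use its solutions to turn the existence of an algebraic point into an algebraic relation between two transcendental functions. The properties we need are due to Nishioka; for the first, see also \cite{Marker}.

\begin{fct}[\cite{Nish1}, \cite{Nish2}]\label{PI}
(1) If $v\in X_I$ and $F$ is a differential field with $K\subseteq F\subseteq\UU$, then $tr.deg_FF(v,v')$ is $0$ or $2$.

(2) If $v_1,\ldots,v_r\in X_I$ are distinct, then $tr.deg_KK(v_1,v_1',\ldots,v_r,v_r')=2r$.
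\end{fct}

Let $p\geq3$ be a prime. We call a polynomial \emph{reduced of degree $p$} if it has the form $X^p+z_{p-2}X^{p-2}+\cdots+z_1X$.

\begin{lem}\label{descent}
Let $k\subseteq L$ be algebraically closed fields of characteristic zero, and let $P,Q\in L[X]$ be distinct and reduced of degree $p$. If $f(P,Q)=0$ for some nonzero $f\in k[Y_1,Y_2]$, then $P\in k[X]$.
\end{lem}

\begin{proof}
Suppose first that $Q\in L(P)$. Since $Q$ is integral over $L[P]$, it lies in $L[P]$, and so $Q=\lambda P+\mu$ with $\lambda,\mu\in L$. As both polynomials are reduced, $Q=P$, a contradiction. Since $[L(X):L(P)]=p$ is prime, we conclude that $L(P,Q)=L(X)$. Hence the finite map $(P,Q):\mathbb A^1\to\mathbb A^2$ is the normalization of its image $\Gamma$.

The curve $\Gamma$ is a component of $f=0$, so it is defined over $k$. For $\sigma\in\mathrm{Aut}(L/k)$, the map $(P^\sigma,Q^\sigma)$ is therefore also a normalization of $\Gamma$. It follows that $P^\sigma(X)=P(\lambda X+\mu)$ for some $\lambda\neq0$ and $\mu$ in $L$. Comparing the coefficients of $X^p$ and $X^{p-1}$ gives $\lambda^p=1$ and $\mu=0$. So each coefficient of $P$ has a finite orbit under $\mathrm{Aut}(L/k)$, and hence lies in $k$.
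\end{proof}

\begin{thm}\label{indep}
A set $S\subseteq\CC^m$ is enumerable if and only if there is a finite dimensional definable family of nonempty sets $Y_\alpha\subseteq\UU\setminus K^{alg}$ such that
\[\alpha\notin S\iff tr.deg_KK(y_1,y_2)=2\ \text{ for all distinct }y_1,y_2\in Y_\alpha.\]
In particular, there is such a family in which any two distinct elements are algebraically independent over $K$ if and only if $\alpha$ is generic.
\end{thm}

\begin{proof}
Suppose that such a family is given. For $B\in\NN$, let $S_B$ be the set of $\alpha$ for which $f(t,y_1,y_2)=0$ for some distinct $y_1,y_2\in Y_\alpha$ and some nonzero complex polynomial $f$ of degree at most $B$. Then $S=\bigcup_BS_B$, which is enumerable by Fact \ref{QE}.

Conversely, let $S$ be enumerable and take a tower as in Theorem \ref{main}(2). Append to it one or more equations $y'=0$ in new unknowns, so that its order $n$ makes $p=n+2$ a prime. Let $Z_\alpha\subseteq\UU^n$ be the set of its solutions. This set is nonempty because $\UU$ is differentially closed. It has at least two rational points if $\alpha\in S$, and no algebraic point if $\alpha\notin S$. For $z\in Z_\alpha$ put $P_z(X)=X^p+z_nX^n+\cdots+z_1X$, and let
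\[Y_\alpha=\{P_z(v):\ z\in Z_\alpha,\ v\in X_I\}.\]
This is a definable family, and $tr.deg_KK\langle y\rangle\leq n+2$ for all $y\in Y_\alpha$.

\smallskip
\noindent{\bf Claim:} Let $z,\tilde z\in Z_\alpha$ and $L=K(z,\tilde z)^{alg}$. Then distinct elements $v_1,\ldots,v_r$ of $X_I$ are algebraically independent over $L$.

\noindent{\em Proof:} For a differential field $F\supseteq K$, let $\tau(F)=tr.deg_FF(v_1,v_1',\ldots,v_r,v_r')$. Adjoining the pairs $(v_i,v_i')$ one at a time, we see from Fact \ref{PI}(1) that $\tau(F)$ is even. Now adjoin the coordinates of $z$ and then of $\tilde z$ to $K$, in order. This gives a chain of differential fields, each of transcendence degree at most $1$ over the previous one. At each step $\tau$ drops by at most $1$, so it does not drop at all. By Fact \ref{PI}(2), $\tau(L)=\tau(K)=2r$, and the claim follows.

\smallskip
By the claim, no element of $Y_\alpha$ lies in $K^{alg}$. If $\alpha\in S$, take distinct rational points $z,\tilde z\in Z_\alpha$ and any $v\in X_I$. Then $P_z(v)$ and $P_{\tilde z}(v)$ are distinct elements of $Y_\alpha$. Both lie in $K(v)$, so they are algebraically dependent over $K$.

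Now suppose that $y_1=P_z(v)$ and $y_2=P_{\tilde z}(\tilde v)$ are distinct elements of $Y_\alpha$, with $f(y_1,y_2)=0$ for some nonzero $f\in K[Y_1,Y_2]$. Let $L=K(z,\tilde z)^{alg}$. If $v\neq\tilde v$, the claim would make $y_1$ and $y_2$ algebraically independent over $L$. So $v=\tilde v$, and hence $P_z\neq P_{\tilde z}$. Since $v$ is transcendental over $L$, we have $f(P_z,P_{\tilde z})=0$ in $L[X]$. Lemma \ref{descent}, with $k=K^{alg}$, shows that $z$ is an algebraic point of $Z_\alpha$. Thus $\alpha\in S$.

The last assertion is the case where $S$ is the union of the zero sets of all nonzero polynomials in $\ZZ[x_1,\ldots,x_m]$.
\end{proof}

\end{document}
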